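\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ree}{Re}

\title[Counterexamples to the Ramos conjecture from roots of unity]
{Counterexamples to the Ramos conjecture\\from roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge2$, Frick found $4n-2$ nondegenerate Gaussian measures on
$\R^{6n-3}$ that no pair of affine hyperplanes equipartitions
simultaneously. We give a simpler proof of this theorem. All covariance
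forms come from one formula, and an equipartition would yield a single
polynomial identity, which is refuted by evaluating it at roots of unity.
The same argument shows that $2r-2$ orthogonal projections suffice for
phase retrieval on $\R^r$ whenever $r\ge4$ is even.
\end{abstract}

\maketitle

\section{Introduction}

A probability measure on $\R^d$ is \emph{equipartitioned} by a pair of
affine hyperplanes if the pair cuts $\R^d$ into four open regions of
measure~$1/4$. Write $\Delta(m,2)$ for the smallest $d$ in which any $m$
absolutely continuous probability measures are equipartitioned by a single
pair. The question goes back to Gr\"unbaum~\cite{grunbaum}, and the value
$\Delta(2,2)=3$ to Hadwiger~\cite{hadwiger}. Measures concentrated near
the moment curve~\cite{avis,ramos} give
\[
\Delta(m,2)\ge\left\lceil\frac{3m}{2}\right\rceil,
\]
and Ramos~\cite{ramos} predicted equality. The prediction is correct for
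$m$ within one of a power of two~\cite{mlvz,bfhz}.
Sober\'on~\cite{soberon} refuted its analogue for four hyperplanes by
perturbing a Gaussian on~$\R^4$, and Frick~\cite{frick} then refuted it
for two hyperplanes. Our aim is a simpler proof of the latter result.

\begin{theorem}[Frick]\label{thm:main}
Let $n\ge2$ be an integer. Some family of $4n-2$ nondegenerate Gaussian
probability measures on $\R^{6n-3}$ is not simultaneously equipartitioned
by any two affine hyperplanes. In particular,
\[
\Delta(4n-2,2)\ge6n-2.
\]
\end{theorem}

As observed in~\cite{frick}, when $n$ is a power of two this meets the
upper bound $\Delta(m,2)\le m+2^{\lfloor\log_2m\rfloor}$ of Mani-Levitska,
Vre\'cica, and \v Zivaljevi\'c~\cite[Theorem~39]{mlvz}.

\begin{corollary}[Frick]
If $s\ge3$, then $\Delta(2^s-2,2)=3\cdot2^{s-1}-2$.
\end{corollary}

We keep the geometry of Frick's proof. The centers of the Gaussians force
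both normals into a copy of~$\R^{2n}$, a device related to Matschke's
dimension reduction~\cite{matschke}. It remains to find $4n-2$ positive
definite symmetric bilinear forms on $\R^{2n}$ that do not all vanish on
any pair of nonzero vectors. Without positivity this is classical: the real
coordinates of the product of two complex polynomials are such forms; see
Hopf~\cite{hopf} and Wang and Xu~\cite{wang-xu}. The difficulty of the
theorem is therefore positivity, and this is the step we replace.

Frick~\cite[Lemma~4.1]{frick} proceeds in three stages. He trades one
specially chosen coordinate of the product for a positive definite form.
He then determines the factorizations that the other coordinates fail to
detect, and checks the new form on them. Finally, he recombines the forms
so that all become positive definite. The proof below has no special
coordinate, no factorizations to determine, and no recombination.

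The idea is to subtract a small multiple of each coordinate of $pq$ from
one and the same inner product $\langle p,q\rangle$. Positivity is then
automatic. A common zero $(p,q)$ of these forms satisfies
$\varepsilon pq=\langle p,q\rangle w$, where $w$ is the polynomial whose
coordinates all equal~$1$. We are still free to choose the inner product,
and we take a sum over the roots of~$w$. The identity then makes every
term of that sum vanish, and so it reads $pq=0$.

Sections~\ref{sec:gaussian} and~\ref{sec:forms} contain the whole proof and
rely on no cited result. Section~\ref{sec:phase} gives a further
application of the same identity.

\section{The criterion for Gaussian measures}\label{sec:gaussian}

Write $N(c,\Sigma)$ for the Gaussian measure with mean $c$ and positive
definite covariance matrix~$\Sigma$. The following fact is standard, and it
also underlies~\cite{soberon} and~\cite{frick}.

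\begin{lemma}\label{lem:gaussian}
If two affine hyperplanes with normals $u$ and $v$ equipartition
$N(c,\Sigma)$, then both pass through~$c$, and $u^{\T}\Sigma v=0$.
\end{lemma}

\begin{proof}
The substitution $x=c+\Sigma^{1/2}z$ makes the Gaussian standard and turns
the normals into $\Sigma^{1/2}u$ and $\Sigma^{1/2}v$. Each hyperplane
halves the measure, so it passes through $z=0$. By rotation invariance, a
wedge of angle $\theta$ between two such hyperplanes has measure
$\theta/(2\pi)$. Hence the new normals are perpendicular, which says that
$u^{\T}\Sigma v=0$.
\end{proof}

\section{Positive definite forms from roots of unity}\label{sec:forms}

Fix $n\ge2$ and put $m=4n-2$. We regard $\R^{2n}$ as the real vector space
of complex polynomials of degree at most $n-1$. Products of two of these
lie in the space $W$ of complex polynomials of degree at most $2n-2$, which
has real dimension~$m$.

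\begin{lemma}\label{lem:forms}
There are positive definite symmetric bilinear forms $A_1,\ldots,A_m$
on $\R^{2n}$ such that
\begin{equation}\label{eq:nonsingular}
A_1(p,q)=\cdots=A_m(p,q)=0
\qquad\Longrightarrow\qquad p=0\text{ or }q=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_m\colon W\to\R$ be the real and imaginary parts of
the coefficients. All of them take the value $1$ on
$w=(1+i)(1+t+\cdots+t^{2n-2})$. Define
\begin{equation}\label{eq:forms}
\langle p,q\rangle=\Ree\sum_{w(\zeta)=0}p(\zeta)\overline{q(\zeta)},
\qquad
A_k(p,q)=\langle p,q\rangle-\varepsilon\,\ell_k(pq).
\end{equation}
The sum runs over $2n-2\ge n$ distinct roots of unity, so
$\langle p,p\rangle>0$ for $p\ne0$. Thus every $A_k$ is positive definite
once $\varepsilon>0$ is small enough.

If $A_k(p,q)=0$ for all $k$, then comparing coordinates gives
\begin{equation}\label{eq:identity}
\varepsilon\,pq=\langle p,q\rangle\,w.
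\end{equation}
At each root of $w$, therefore, $p$ or $q$ vanishes. So
$\langle p,q\rangle=0$, and~\eqref{eq:identity} becomes $pq=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split $\R^{6n-3}=\R^{m-1}\oplus\R^{2n}$, and let $c_1,\ldots,c_m$ be points
that affinely span the first summand. Viewing $A_k$ as a matrix, take the
measures
\[
N\bigl(c_k,\diag(I_{m-1},A_k)\bigr),\qquad 1\le k\le m.
\]
Suppose that two hyperplanes equipartition all of them. By
Lemma~\ref{lem:gaussian}, both contain the first summand, so their normals
are $(0,p)$ and $(0,q)$ with $p,q\ne0$. The same lemma gives $A_k(p,q)=0$
for all~$k$, contrary to~\eqref{eq:nonsingular}.

Projecting these measures to $\R^d$ gives a counterexample for each
$d\le6n-3$, since an equipartition of the images would pull back. Hence
$\Delta(4n-2,2)\ge6n-2$.
\end{proof}

The shape of~\eqref{eq:identity} is suggested by Frick's forms, whose
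common zeros can be described by $pq=-2(p\cdot q)\,t$, where $p\cdot q$ is
the Euclidean inner product of the coefficient vectors. His argument also
ends by showing that an inner product vanishes, in his case because $t$
factors only into monomials of different degrees. The new point here is to
fit the inner product to~$w$. It then no longer matters how $w$ factors,
and $w$ can be the polynomial for which positivity is free.

\section{Consequences for phase retrieval by projections}\label{sec:phase}

Orthogonal projections $\Pi_1,\ldots,\Pi_m$ on $\R^r$ \emph{do phase
retrieval} if the numbers $\|\Pi_kx\|$ determine every $x\in\R^r$ up to
sign. Edidin~\cite{edidin} showed that $2r-1$ generic projections suffice,
and Xu~\cite{xu} found six projections of rank two that suffice on~$\R^4$.
Casazza and Tremain~\cite[Problem~2.10]{casazza-tremain} asked whether
$2r-2$ projections suffice whenever $r-1$ is not a power of two. The forms
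of~\cite[Lemma~4.1]{frick} are not projections. Ours can be made so, which
answers the question for even~$r$.

\begin{proposition}\label{prop:projections}
For every $n\ge2$, some family of $4n-2$ orthogonal projections of rank $n$
does phase retrieval on~$\R^{2n}$.
\end{proposition}

\begin{proof}
The proof of~\eqref{eq:nonsingular} for the forms~\eqref{eq:forms} works
for every $\varepsilon\ne0$, every nonzero $w\in W$, and every basis
$\ell_1,\ldots,\ell_m$ of the real dual of $W$ with $\ell_k(w)=1$ for
all~$k$. Take $\varepsilon=\sqrt2$ and $w=t^n-1$. If $p_a$ and $q_a$ denote
the coefficients of $p$ and~$q$, then
\[
\sum_{\zeta^n=\varphi}p(\zeta)\overline{q(\zeta)}
=n\sum_{a=0}^{n-1}p_a\overline{q_a}
\qquad\text{whenever }|\varphi|=1.
\]
So evaluation at the $n$th roots of any such $\varphi$ is an isometry from
$(\R^{2n},\langle\cdot,\cdot\rangle)$ onto~$\CC^n$.

Let $\varphi\in\{i,-i\}$ have $n$th roots $\zeta_1,\ldots,\zeta_n$, and let
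$\alpha\in\CC^n$ have one entry equal to $1$ and all others in $\{i,-i\}$.
The functional
\[
\ell(h)=\Ree\sum_{j=1}^n\frac{\alpha_j\,h(\zeta_j)}{\varphi-1},
\qquad h\in W,
\]
satisfies $\ell(w)=1$. The vectors $\alpha$ span $\CC^n$ over~$\R$: the
sums $\alpha+\overline\alpha$ give each $2e_j$, and since $n\ge2$, changing
the sign of one imaginary entry and subtracting gives each $2ie_j$.
A polynomial $h\in W$ annihilated by all these functionals thus has $2n$
distinct roots and is zero. We may therefore select the basis
$\ell_1,\ldots,\ell_m$ among them.

Fix $k$, and use the isometric coordinates $z_j=p(\zeta_j)$ and
$z_j'=q(\zeta_j)$ belonging to~$\ell_k$. Since $|\varphi-1|=\sqrt2$, we have
$\varepsilon\,\ell_k(pq)=\sum_j\Ree(\beta_jz_jz_j')$ with $|\beta_j|=1$.
This form is represented by the direct sum $R_k$ of the $n$ planar
reflections $z\mapsto\overline{\beta_jz}$. Hence $A_k/2$ is represented by
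$\Pi_k=(I-R_k)/2$, an orthogonal projection of rank~$n$. We finish with the
usual polarization argument~\cite{edidin,wang-xu}: if
$\|\Pi_kx\|=\|\Pi_ky\|$ for all~$k$, then $A_k(x+y,x-y)=0$ for all~$k$, and
so $x=\pm y$ by~\eqref{eq:nonsingular}.
\end{proof}

For $r=2^s+2$ with $s\ge1$, Wang and Xu~\cite[Theorem~5.1]{wang-xu} proved
that fewer than $2r-2$ real quadratic forms never determine all vectors of
$\R^r$ up to sign. In these dimensions, the least number of orthogonal
projections that do phase retrieval is therefore exactly $2r-2$.

\medskip
\noindent\textbf{AI use statement.}
The arguments and text of this note were produced by a language model,
starting from~\cite{frick}.

\end{document}
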